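\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\ch{\mathop{\rm ch}}
\newenvironment{pf}{\noindent{\bf Proof:}}{$\blacksquare$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}

\begin{center}
{\large\bf Least denominators and pole orders of the extremal projector\\ of the Virasoro algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the denominators of the extremal projector of the Virasoro algebra, the
operator which projects onto primary vectors. The least polynomial that clears them up to
level $N$ is shown to be $\prod_{rs\le N}(L_0-h_{r,s}-rs)$, with each factor occurring once.
This settles a problem of Hartwig and Shrivastava, who had treated $N\le6$ by computer.
We then fix the central charge at an arbitrary complex value, where the factors may collide,
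and find the exact order of every pole and all elementary divisors at every level.
As a consequence we obtain a sharp result on the existence of primary vectors in arbitrary modules.
\end{abstract}

\section{Introduction}

The extremal projector of a Lie algebra with a triangular decomposition is a universal
series which sends vectors in a module to highest weight vectors. For simple Lie algebras it
was constructed by Asherova, Smirnov and Tolstoy \cite{AST}, and the construction was later
extended to Kac--Moody algebras, superalgebras and quantum groups \cite{Tol}. It underlies
the theory of reduction algebras \cite{Zh,KO} and the construction of Gelfand--Tsetlin bases
\cite{Mol}. Its coefficients are rational functions on the Cartan subalgebra, so in each
application one has to know where their poles are. In the cases just mentioned one can use a
product over the positive roots, or a recursion coming from the quadratic Casimir operator
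\cite{Tol,Har}.

The Virasoro algebra has no quadratic Casimir operator, and its projector is less well
understood. Casimir series with rational coefficients were studied by Feigin and Fuchs
\cite{FFcas}. Fortin, Quintavalle and Skiba expressed these series, and the inverse of the
Shapovalov form, through singular vectors for generic central charge \cite{FQS1,FQS2}.
The denominators of the projector were taken up by Hartwig and Shrivastava \cite{HS}.
They showed that a product of $N$ shifted Kac determinants clears the denominators of the
projector truncated at level $N$. They also conjectured a formula for the polynomial of
least degree with this property, and verified it for $N\le6$ \cite[Conjecture 1.4]{HS}.

Our first aim is to find this polynomial for all $N$. In terms of the Kac weights $h_{r,s}$ it is
$$
D_N=\prod_{r,s\ge1,\ rs\le N}(L_0-h_{r,s}-rs).
$$
Its degree in $L_0$ grows like $N\log N$, whereas the degree of a single Kac determinant
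grows faster than any power of $N$. We derive $D_N$ independently of the expression
conjectured in \cite{HS}, and have not compared the two term by term. Since the least
polynomial is unique up to a scalar, our result decides the question for every $N$.

A polynomial in $L_0$ and the central charge does not tell the whole story. At the central
charges of the minimal models, or at $c=1,25,26$, arbitrarily many factors of $D_N$ can
coincide as $N$ grows, and the true order of a pole may be smaller than the multiplicity of
the root. Our second aim is to find this order for every complex central charge. It turns out
to be the multiplicity or one less, and we give the exact rule. We also obtain the
determinant and the elementary divisors of the matrix of coefficients at each level.

The method is to transfer both questions to a Verma module, where the descendants of singular
vectors can be counted against the zeros of the Kac determinant. The transfer uses the
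antipode and the reflection $(h,c)\mapsto(1-h,26-c)$. This reflection is familiar from the
duality of Feigin and Fuchs \cite{FF90} and its generalisation by Arkhipov and Soergel
\cite{Soe}. For finite dimensional Lie algebras and quantum groups, relations between the
projector and the inverse Shapovalov form were found by Khoroshkin \cite{Kho} and Mudrov
\cite{Mud}. The identity needed here is proved directly from the commutation relations.

Notation and the quoted results on Verma modules are collected in \S\ref{Sec:pre}.
In \S\ref{Sec:EP} we define the projector and compute its coefficients. In \S\ref{Sec:KD} we
find the least denominator, then the pole orders at fixed central charge, and finally
apply them to primary vectors.

\section{The Virasoro algebra, conventions and preliminaries}
\label{Sec:pre}

The Virasoro algebra has a basis consisting of $L_n$, $n\in\Z$, and a central element $C$, with
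$$
[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\,\delta_{m+n,0}\,C .
$$
Let $U$ be its enveloping algebra and $U^\pm$ the subalgebra generated by the $L_{\pm k}$, $k>0$.
We give $L_{\pm k}$ {\em level} $k$. The level $N$ subspace $U^\pm_N$ has dimension $p(N)$,
the number of partitions of $N$. Two commuting involutive anti-automorphisms of $U$ will be used,
$$
\omega(L_n)=L_{-n},\quad\omega(C)=C,\qquad S(L_n)=-L_n,\quad S(C)=-C,
$$
the second being the antipode. For a partition $\lambda=(\lambda_1,\dots,\lambda_j)$ put
$L_{-\lambda}=L_{-\lambda_1}\cdots L_{-\lambda_j}$ and $L_\lambda=\omega(L_{-\lambda})$.

We identify the Verma module $M(h,c)$ with $U^-$ and write $\rho_{h,c}$ for the action on it.
Its irreducible quotient is $L(h,c)$, with level $N$ subspace $L(h,c)_N$. The Shapovalov form is the
symmetric bilinear form on $M(h,c)$ for which the highest weight vector has norm $1$ and $L_n$ is
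adjoint to $L_{-n}$. Its Gram matrix in the basis $\{L_{-\lambda}\}$ of $U_N^-$ is denoted by $G_N(h,c)$.

For $t\in\C\setminus\{0\}$ and $r,s\in\Z$ set
$$
c(t)=13-6t-\frac6t,\qquad h_{r,s}(t)=\frac{(rt-s)^2-(t-1)^2}{4t}.
$$
Every complex number is of the form $c(t)$, and one checks that
\begin{equation}
h_{r,-s}(t)=h_{r,s}(t)+rs,\qquad c(-t)=26-c(t),\qquad h_{r,s}(-t)=1-h_{r,-s}(t).
\label{refl}
\end{equation}
From now on a {\em pair} $(r,s)$ always consists of positive integers, and we omit $t$
where no confusion can arise.

We quote two results. The first is the Kac determinant formula \cite{Kac,FF82}: for $c=c(t)$,
\begin{equation}
\det G_N(h,c)=\kappa_N\prod_{rs\le N}\bigl(h-h_{r,s}(t)\bigr)^{p(N-rs)},
\label{kac}
\end{equation}
where $\kappa_N$ is a nonzero number. For the second, fix $t$ and draw an {\em arrow}
$h_{r,s}\to h_{r,-s}$ for each pair $(r,s)$. Write $a\preceq b$ if $a=b$ or some sequence of
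arrows leads from $a$ to $b$; in that case $b-a$ is a non-negative integer. By the theorem of
Feigin and Fuchs \cite{FF90} (see also \cite{Ast} and \cite[Chapters 5, 6]{IK}), the
composition multiplicities of Verma modules are
\begin{equation}
[M(a,c):L(b,c)]=\begin{cases}1,& a\preceq b,\\ 0,&\text{otherwise.}\end{cases}
\label{FF}
\end{equation}
This result is not needed until \S\ref{Sec:fixed}.

We also recall some linear algebra. A square matrix $G$ of size $d$ over $\C[[x]]$ with
$\det G\ne0$ is equivalent to a diagonal matrix with entries $x^{e_1},\dots,x^{e_d}$.
The order of vanishing of $\det G$ is $\sum e_i$. The order of the pole of $G^{-1}$, meaning the
largest order among its entries, is $\max e_i$. The spaces
$$
J^j=\{\,v(0)\ |\ v\in\C[[x]]^d,\ Gv\in x^j\C[[x]]^d\,\}
$$
satisfy
\begin{equation}
\dim J^j=\#\{\,i\ |\ e_i\ge j\,\},\qquad J^1=\ker G(0).
\label{smith}
\end{equation}
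Take $G=G_N(a+x,c)$ and sum over $N$. Since $L_n$ is adjoint to $L_{-n}$, the resulting spaces
are submodules $M(a,c)=M^0\supset M^1\supset\cdots$. They form the Jantzen filtration \cite{Jan}.

\section{The extremal projector and its coefficients}
\label{Sec:EP}

We compute the projector in three steps.
\begin{enumerate}
\item Characterise it as a singular vector in a completed module.
\item Write out the action of $L_1$ and $L_2$ on that module.
\item Show that the antipode turns the resulting equations into those satisfied by
an inverse Gram matrix.
\end{enumerate}

\subsection{Definition and uniqueness}

Let $\K$ be either the field $\C(h,c)$, or the field $\C(h)$ with $c$ a fixed number.
Let $L_0$ and $C$ act on $\K$ by $h$ and $c$. By the Poincar\'e--Birkhoff--Witt theorem,
$$
U\otimes_{\C[L_0,C]}\K=\bigoplus_{n\ge0}U^-\otimes U^+_n\otimes\K,
$$
where $u\otimes v$ stands for the product $uv$. We call the $n$th summand the
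$n$th {\em component}. If $v\in U_n^+$, then $L_0$ acts on $1\otimes v$ by $h-n$. Hence for $k>0$
\begin{equation}
L_k(u\otimes v)=\rho_{h-n,c}(L_k)u\otimes v+(\text{terms in components greater than }n).
\label{lead}
\end{equation}
In particular $L_k$ acts on the direct product of the components. The {\em extremal projector}
is the element
$$
P=\sum_{N\ge0}P_N,\qquad
P_N=\sum_{|\lambda|=|\mu|=N}A_N(h,c)_{\lambda\mu}\,L_{-\lambda}\otimes L_\mu,
$$
of this product which satisfies
\begin{equation}
P_0=1,\qquad L_kP=0\quad(k>0).
\label{defP}
\end{equation}
To view $P$ as an operator one replaces $h,c$ by $L_0,C$. These commute with
$L_{-\lambda}L_\mu$, so the coefficients may be written on either side. The sum
$P_{\le N}=P_0+\dots+P_N$ is the {\em truncation} at level $N$. We say that a polynomial
$f(h,c)$ {\em regularises} $P_{\le N}$ if all entries of $fA_0,\dots,fA_N$ are polynomials.

Existence of $P$ will follow from Theorem \ref{thm-coef}. Uniqueness is contained in the
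following lemma.

\begin{lemma}\label{lem-uniq}
Let $X=\sum_{n\ge1}X_n$ with $X_n\in U_n^-\otimes U_n^+\otimes\K$. Suppose that the components
$0,\dots,N$ of $L_kX$ vanish for all $k>0$. Then $X_1=\dots=X_N=0$.
\end{lemma}
\begin{pf}
Otherwise let $n\le N$ be least with $X_n\neq0$, and write $X_n=\sum_\mu u_\mu\otimes L_\mu$.
By (\ref{lead}), each $u_\mu$ is killed by all $\rho_{h-n,c}(L_k)$, $k>0$. Since $n\geq1$, it lies in the
kernel of $G_n(h-n,c)$. This matrix is invertible over $\K$ by (\ref{kac}), so all $u_\mu$ vanish,
a contradiction.
\end{pf}

\subsection{Action of $L_1$ and $L_2$}

The commutator of two negative generators is never a nonzero multiple of $L_{-1}$ or $L_{-2}$.
There are therefore derivations $d_1,d_2$ of $U^-$ with $d_i(L_{-k})=\delta_{k,i}$.
We put $b=3d_1^2+4d_2$.

\begin{lemma}\label{lem-comm}
There are linear maps $a_1,a_2:U^-\to U^-$, lowering the level by $1$ and $2$ respectively, such that
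for all $u\in U^-$
\begin{eqnarray}
[L_1,u]&=&2d_1(u)L_0+a_1(u),\label{L1}\\
{}[L_2,u]&=&3d_1(u)L_1+b(u)L_0+\tfrac12d_2(u)C+a_2(u).\label{L2}
\end{eqnarray}
Moreover
\begin{equation}
[d_1,a_1]=d_1^2+3d_2.
\label{anom}
\end{equation}
\end{lemma}
\begin{pf}
Define $a_1(u),a_2(u)\in U$ by (\ref{L1}) and (\ref{L2}). We show that they lie in $U^-$ by
induction on the level. Both vanish for $u=1$. For $u\in U_N^-$ we have
$L_0u=uL_0+Nu$ and
$$
[L_n,L_{-k}u]=L_{-k}[L_n,u]+[L_n,L_{-k}]u .
$$
For $n=1,2$ the last term lies in $U^-$, except in the three cases
\begin{eqnarray*}
[L_1,L_{-1}]u&=&2uL_0+2Nu,\\
{}[L_2,L_{-1}]u&=&3uL_1+6d_1(u)L_0+3a_1(u),\\
{}[L_2,L_{-2}]u&=&4uL_0+\tfrac12uC+4Nu.
\end{eqnarray*}
The coefficients of $L_1,L_0,C$ here are exactly those produced by the Leibniz rules
\begin{equation}
d_i(L_{-k}u)=L_{-k}d_i(u)+\delta_{k,i}u,\qquad
d_1^2(L_{-k}u)=L_{-k}d_1^2(u)+2\delta_{k,1}d_1(u).
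\label{leib}
\end{equation}
This completes the induction. It also gives the recurrence relations
$$
a_1(L_{-1}u)=L_{-1}a_1(u)+2Nu,\qquad
a_1(L_{-k}u)=L_{-k}a_1(u)+(k+1)L_{1-k}u\quad(k\ge2).
$$
Put $Y=[d_1,a_1]$. For $k\geq 2$ the second relation gives
$$
Y(L_{-k}u)=L_{-k}Y(u)+(k+1)d_1(L_{1-k})u=L_{-k}Y(u)+3\delta_{k,2}u,
$$
and the first gives
\begin{eqnarray*}
Y(L_{-1}u)&=&d_1\bigl(L_{-1}a_1(u)+2Nu\bigr)-a_1\bigl(u+L_{-1}d_1(u)\bigr)\\
&=&L_{-1}Y(u)+2Nd_1(u)-2(N-1)d_1(u)\ =\ L_{-1}Y(u)+2d_1(u).
\end{eqnarray*}
By (\ref{leib}), $d_1^2+3d_2$ satisfies the same relations. Both operators kill $1$, so they are equal.
\end{pf}

For $u\in U^-$ and $v\in U_N^+$, Lemma \ref{lem-comm} makes (\ref{lead}) explicit:
\begin{eqnarray}
L_1(u\otimes v)&=&\rho_{h-N,c}(L_1)u\otimes v+u\otimes L_1v,\label{act1}\\
L_2(u\otimes v)&=&\rho_{h-N,c}(L_2)u\otimes v+3d_1(u)\otimes L_1v+u\otimes L_2v,\label{act2}
\end{eqnarray}
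where
\begin{equation}
\rho_{h,c}(L_1)=a_1+2hd_1,\qquad\rho_{h,c}(L_2)=a_2+hb+\tfrac c2d_2.
\label{rho}
\end{equation}

\subsection{The antipode and the inverse Gram matrix}

In (\ref{act1}) and (\ref{act2}) the highest weight $h-N$ changes with the level. The antipode
removes this dependence. Set
$$
h'=1-h,\qquad c'=26-c,\qquad R_n=S\circ\rho_{h',c'}(L_n)\circ S .
$$

\begin{lemma}\label{lem-anti}
On $U_N^-\otimes\K$ we have
$$
\rho_{h-N,c}(L_1)=R_1,\qquad\rho_{h-N,c}(L_2)=R_2+3d_1R_1.
$$
\end{lemma}
\begin{pf}
Let $u\in U_N^-$. Since $S([L_n,u])=[L_n,Su]$, applying $S$ to (\ref{L1}) and (\ref{L2}) yields
\begin{eqnarray*}
[L_1,Su]&=&-2L_0S(d_1u)+S(a_1u),\\
{}[L_2,Su]&=&-3L_1S(d_1u)-L_0S(bu)-\tfrac12CS(d_2u)+S(a_2u).
\end{eqnarray*}
Let both sides act on the highest weight vector of $M(h',c')$, and apply $S$ again.
As $d_1u$ has level $N-1$ and $bu$ has level $N-2$, we obtain on $U_N^-$
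\begin{eqnarray*}
R_1&=&a_1-2(h'+N-1)d_1\ =\ a_1+2(h-N)d_1,\\
R_2&=&a_2-3R_1d_1+(h-N+1)b-\tfrac{c'}2d_2 .
\end{eqnarray*}
By (\ref{rho}) the first line is the first assertion. Using it at levels $N$ and $N-1$, together
with (\ref{anom}), we find
$$
[d_1,R_1]=[d_1,a_1]-2d_1^2=3d_2-d_1^2 .
$$
Therefore
$$
R_2+3d_1R_1-\rho_{h-N,c}(L_2)=3[d_1,R_1]+b-\frac{c+c'}2\,d_2=\Bigl(13-\frac{c+c'}2\Bigr)d_2=0,
$$
which is the second assertion.
\end{pf}

Let $\Sigma_N$ be the matrix of $S$ on $U_N^-$, so that
$S(L_{-\lambda})=\sum_\nu(\Sigma_N)_{\nu\lambda}L_{-\nu}$. Its entries are numbers,
$\Sigma_N^2=1$, and it is also the matrix of $S$ in the basis $\{L_\lambda\}$ of $U_N^+$.

\begin{thm}\label{thm-coef}
The conditions (\ref{defP}) have a unique solution, and its coefficients are
\begin{equation}
A_N(h,c)=\Sigma_N\,G_N(1-h,26-c)^{-1}\,\Sigma_N^{T}.
\label{coef}
\end{equation}
\end{thm}
\begin{pf}
Let $\{u_i\},\{u^i\}$ be dual bases of level $N$ in $M(h',c')$ over $\K$, and let $\{w_j\},\{w^j\}$ be dual
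bases of level $N-n$. Since $L_n$ is adjoint to $L_{-n}$,
\begin{equation}
\sum_i\rho_{h',c'}(L_n)u_i\otimes u^i=\sum_jw_j\otimes L_{-n}w^j .
\label{dual}
\end{equation}
Define $P_N=\sum_iS(u_i)\otimes S\omega(u^i)$, and $P_N=0$ for $N<0$. Then $P_0=1$, and the
matrix of coefficients of $P_N$ is (\ref{coef}). We have $S\omega(L_{-n}w)=-L_n\,S\omega(w)$.
Applying $S\otimes S\omega$ to (\ref{dual}) therefore shows that
$$
T_{n,N}:=(R_n\otimes1)P_N+(1\otimes L_n)P_{N-n}=0,
$$
where $1\otimes L_n$ is left multiplication in the second factor.
By (\ref{act1}), (\ref{act2}) and Lemma \ref{lem-anti}, the $N$th component of $L_1P$ is
$T_{1,N}$, and that of $L_2P$ is
$$
\bigl((R_2+3d_1R_1)\otimes1\bigr)P_N+(3d_1\otimes L_1)P_{N-1}+(1\otimes L_2)P_{N-2}
=T_{2,N}+(3d_1\otimes1)T_{1,N}.
$$
Thus $L_1P=L_2P=0$. As $L_1$ and $L_2$ generate $U^+$, (\ref{defP}) holds. Uniqueness follows from
Lemma \ref{lem-uniq}.
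\end{pf}

The matrices $A_N$ are symmetric, so $P$ is fixed by $\omega$ when viewed as an operator. This gives the
remaining familiar properties $PL_{-k}=0$ for $k>0$ and $P^2=P$. For example,
$A_1=1/(2-2h)$, and in the basis $L_{-1}^2,L_{-2}$
$$
A_2=\frac1{2(1-h)\bigl(16h^2+(2c-74)h+84-3c\bigr)}
\begin{pmatrix}17-4h-c/2&6(1-h)\\6(1-h)&4(1-h)(3-2h)\end{pmatrix}.
$$

\section{Kac determinant and denominators}
\label{Sec:KD}

Theorem \ref{thm-coef}, with (\ref{refl}) and (\ref{kac}), gives at once
\begin{equation}
\det A_N(h,c)=\kappa_N^{-1}\prod_{rs\le N}\bigl(h_{r,-s}-h\bigr)^{-p(N-rs)}.
\label{detA}
\end{equation}
It also shows that the polynomial $1/\det A_N$ is a common denominator for the entries of $A_N$. We now
determine how much of it is really needed. Put
\begin{equation}
D_N(h,c)=\prod_{rs\le N}\bigl(h-h_{r,-s}\bigr)=\prod_{rs\le N}\bigl(h-h_{r,s}-rs\bigr).
\label{DN}
\end{equation}
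Because $h_{r,-s}(1/t)=h_{s,-r}(t)$, the coefficients of $D_N$ are Laurent polynomials in $t$ invariant under
$t\mapsto1/t$. Hence $D_N$ lies in $\C[h,c]$, and it is monic in $h$.

\subsection{The least denominator}

For generic central charge the inverse Gram matrix is known to have simple poles, a result of
Brown (see \cite[Lemma 1]{FQS1}). We include the short argument, since we also need to know
that every possible pole occurs.

\begin{lemma}\label{lem-simple}
Let $t\in\C\setminus\Q$ and $c=c(t)$. The poles of $G_N(h,c)^{-1}$ in $h$ are exactly the distinct points
$h_{r,s}$ with $rs\le N$, and all of them are simple.
\end{lemma}
\begin{pf}
The equality $h_{r,s}=h_{r',s'}$ means $rt-s=\pm(r't-s')$, so the points are distinct.
By (\ref{kac}), the radical of the form on $M(h_{r,s},c)$ first becomes nonzero at level $rs$. It therefore
contains a singular vector $\chi$ of that level. The radical is a submodule and $U^-$ has no zero
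divisors, so the descendants $U^-_{N-rs}\chi$ form a subspace of dimension $p(N-rs)$ in
$\ker G_N(h_{r,s},c)$. By (\ref{smith}), at least $p(N-rs)$ of the exponents $e_i$ of
$G_N(h_{r,s}+x,c)$ are positive. By (\ref{kac}) their sum is exactly $p(N-rs)\geq1$. Hence $\max e_i=1$.
\end{pf}

\begin{thm}\label{thm-least}
A polynomial $f\in\C[h,c]$ regularises $P_{\le N}$ if and only if it is divisible by $D_N$.
Moreover $D_N$ is the least common denominator of the entries of the single matrix $A_N$.
\end{thm}
\begin{pf}
Since $D_n$ divides $D_N$ for $n\le N$, it is enough to prove the second statement. Let
$\mathcal C=\{c(t)\ |\ t\in\C\setminus\Q\}$, an infinite set. For $c\in\mathcal C$ we apply
Lemma \ref{lem-simple} with $-t$ in place of $t$. By (\ref{refl}) and (\ref{coef}), the poles of
$A_N(\,\cdot\,,c)$ are simple, and they are exactly the roots of $D_N(\,\cdot\,,c)$, which are distinct.

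Write $A_N=B/\Delta$, where $B$ is a polynomial matrix and $\Delta$ is the scalar multiple of
$1/\det A_N$ that is monic in $h$. Divide each entry of $D_NB$ by $\Delta$ in $\C[c][h]$. The remainder
vanishes for every $c\in\mathcal C$, and so identically. Thus $D_NA_N$ is polynomial.

Conversely, suppose that $fA_N$ is polynomial. For $c\in\mathcal C$ the polynomial $f(\,\cdot\,,c)$
vanishes at every root of $D_N(\,\cdot\,,c)$. The remainder of $f$ on division by $D_N$ therefore vanishes for
these $c$, and so identically.
\end{pf}

For instance, $D_6$ has degree $14$ in $h$, while the product of the Kac determinants of
levels $1,\dots,6$ has degree $77$.

\subsection{Elementary divisors at fixed central charge}
\label{Sec:fixed}

From here on $t$ is an arbitrary nonzero complex number and $c=c(t)$ is fixed. The denominators of
$A_N$ are monic in $h$, so $A_N$ specialises to a matrix over $\C(h)$. For $h_0\in\C$ let $o_N(h_0)$
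be the order of its pole at $h_0$. For a weight $k\preceq h_0$ define
\begin{equation}
\nu(k)=\#\{\,(r,s)\ |\ h_{r,-s}=h_0,\ \ k\preceq h_{r,s}\,\}.
\label{nu}
\end{equation}
The next proof is the usual application of Jantzen's sum formula, as in \cite{Ast,IK}, carried out
with $c$ held fixed.

\begin{thm}\label{thm-smith}
By row and column operations invertible over $\C[[h-h_0]]$, the matrix $A_N$ can be brought to diagonal form,
with each weight $k\preceq h_0$ satisfying $h_0-k\le N$ contributing the entry $(h-h_0)^{-\nu(k)}$ exactly
$$
\dim L(1-k,26-c)_{N-(h_0-k)}
$$
times. Furthermore
\begin{equation}
o_N(h_0)=\max\{\,\nu(k)\ |\ k\preceq h_0,\ \ h_0-k\le N\,\}.
\label{max}
\end{equation}
\end{thm}
\begin{pf}
Let $M^j$ be the Jantzen filtration of $M=M(1-h_0,c')$, where $c'=c(-t)$. By (\ref{refl}), the map
$a\mapsto1-a$ sends the arrows for $t$ to the arrows for $-t$ and reverses their direction. Hence (\ref{FF})
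says that, for any $a$, the composition factors of $M(1-a,c')$ are the $L(1-k,c')$ with $k\preceq a$, each
occurring once.

By (\ref{smith}), $\sum_{j\ge1}\dim M^j_N$ is the order of vanishing of $\det G_N(1-h_0+x,c')$.
By (\ref{kac}) and (\ref{refl}) this is $\sum p(N-rs)$, summed over the pairs with $rs\le N$ and
$h_{r,-s}=h_0$. For such a pair $1-h_0+rs=1-h_{r,s}$, so
$$
\sum_{j\ge1}\ch M^j=\sum_{(r,s):\ h_{r,-s}=h_0}\ch M(1-h_{r,s},c').
$$
Comparing the multiplicities of $L(1-k,c')$ gives $\sum_{j\ge1}[M^j:L(1-k,c')]=\nu(k)$. This factor
occurs only once in $M$, and the filtration is decreasing. So it occurs in $M^j$ exactly when
$j\le\nu(k)$. Consequently
$$
\dim M^j_N=\sum_{k\preceq h_0,\ \nu(k)\ge j}\dim L(1-k,c')_{N-(h_0-k)} ,
$$
where terms of negative level are zero. The first assertion now follows from (\ref{smith}) and (\ref{coef}).

The order $o_N(h_0)$ is the largest $j$ with $M^j_N\ne0$. By the last formula it is at most the
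right hand side of (\ref{max}). Conversely, let $k\preceq h_0$ and $h_0-k\le N$. Then $M^{\nu(k)}$ has a
nonzero vector of level $h_0-k$. Since $L_{-1}$ acts injectively on $M$, it also has one of level $N$.
\end{pf}

By (\ref{max}), $o_N(h_0)$ does not decrease with $N$. It is therefore also the order of the pole of
the truncation $P_{\le N}$.

\subsection{The order of each pole}

It remains to evaluate (\ref{max}). For rational $t$ write $t=\epsilon\alpha/\beta$, with $\epsilon=\pm1$ and
$\alpha,\beta$ coprime positive integers. Then
$$
h_{r,\pm s}=\eta(r\alpha\mp\epsilon s\beta),\qquad
\eta(z)=\epsilon\,\frac{z^2-(\alpha-\epsilon\beta)^2}{4\alpha\beta}.
$$
So poles can occur only at the weights $h_0=\eta(y)$ with $y$ a non-negative integer. We say that such a weight is of
{\em braid type} if neither $\alpha$ nor $\beta$ divides $y$, and of {\em chain type} otherwise. For
$t\notin\Q$ no weight is of either type. The following lemma recovers the embedding diagrams of
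\cite{FF90}, together with the number of pairs attached to an arrow, which we need in (\ref{nu}).

\begin{lemma}\label{lem-order}
Let $t$ be rational and $h_0=\eta(y)$.
\begin{enumerate}
\item[(i)] If $h_0$ is of chain type, the weights $k\preceq h_0$ are totally ordered by $\preceq$.
\item[(ii)] If $h_0$ is of braid type, list the weights $k\preceq h_0$ other than $h_0$ as $k_1>k_2>\cdots$.
Then $\nu(k_i)=\lceil i/2\rceil$. The map $(r,s)\mapsto h_{r,s}$ is a bijection from the pairs with
$h_{r,-s}=h_0$ to the $k_i$ with $i\equiv1,2\pmod4$.
\end{enumerate}
\end{lemma}
\begin{pf}
The arrow of a pair $(r,s)$ joins $\eta(|r\alpha-s\beta|)$ and $\eta(r\alpha+s\beta)$, and points to the larger
of these weights. Let $0\le z<z'$ be integers. Putting $w=r\alpha-s\beta$, we see that the pairs joining $\eta(z)$ and
$\eta(z')$ correspond bijectively to the elements $w$ of the set $\{z,-z\}$ with
\begin{equation}
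z'\equiv-w\pmod{2\alpha},\qquad z'\equiv w\pmod{2\beta}.
\label{cong}
\end{equation}
Let $Z$ be the set of integers congruent to $\pm y$ modulo $2\alpha$ and to $\pm y$ modulo $2\beta$, with
independent signs. By (\ref{cong}), every $k\preceq h_0$ lies in $\eta(Z)$, and no arrow joins $\eta(Z)$
to its complement.

(i) Suppose that $\alpha$ divides $y$. Then $y\equiv-y\pmod{2\alpha}$. For $0\le z<z'$ in $Z$, the first
congruence in (\ref{cong}) holds for both $w=\pm z$, and the second holds for at least one of them. So any two
weights in $\eta(Z)$ are joined by an arrow. The case where $\beta$ divides $y$ is the same with the two congruences
exchanged.

(ii) Now $y\not\equiv-y$ modulo $2\alpha$ and modulo $2\beta$. The two signs of an element $z\in Z$ are therefore
well defined, and we let $\sigma(z)$ be their product. Note that
$\sigma(z)=\sigma(-z)=\sigma(z+2\alpha\beta)$ and that $Z$ contains no multiple of $\alpha\beta$. The second
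congruence in (\ref{cong}) determines $w$, and the first then holds exactly when $\sigma(z)\ne\sigma(z')$. So two
weights in $\eta(Z)$ are joined by one pair if their values of $\sigma$ differ, and by none otherwise.

By the Chinese remainder theorem, $Z$ consists of four residue classes modulo $2\alpha\beta$, two for each value of
$\sigma$. Let $z_0<z_1<\cdots$ be its positive elements. Then $z_0,z_1<\alpha\beta$ have opposite values of
$\sigma$, and
$$
z_2=2\alpha\beta-z_1,\qquad z_3=2\alpha\beta-z_0,\qquad z_{i+4}=z_i+2\alpha\beta .
$$
Arrange the corresponding weights in rows, with row $0$ consisting of $\eta(z_0)$ and row $j\ge1$ of
$\eta(z_{2j-1}),\eta(z_{2j})$. Then $\sigma$ is constant on rows and alternates from each row to the next.
Hence two weights are joined exactly when their rows have opposite parity. It follows that two distinct
weights are comparable under $\preceq$ exactly when they lie in different rows.

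Thus the $k_i$ fill all the rows on one side of the row of $h_0$, namely towards row $0$ if $\epsilon=1$ and away
from it if $\epsilon=-1$. The row of $k_i$ is at distance $\lceil i/2\rceil$ from that of $h_0$. The $k_i$ joined to $h_0$
are those at odd distance, which gives the stated bijection. If $k$ is at distance $d$, then (\ref{nu}) counts
two pairs for each odd distance less than $d$, and one more pair if $d$ is odd. The total is $d$.
\end{pf}

We can now state the rule for the order of a pole.

\begin{thm}\label{thm-order}
Let $c$ and $h_0$ be arbitrary complex numbers. Let $m$ be the multiplicity of $h_0$ as a root of
$D_N(\,\cdot\,,c)$, and let $n$ be the number of weights $k\preceq h_0$ with $0<h_0-k\le N$. Then the order of the pole of
$P_{\le N}$ at $h_0$ is
$$
o_N(h_0)=\begin{cases}
m-1,&\text{if $h_0$ is of braid type and }n\equiv2\pmod4,\\
m,&\text{otherwise.}
\end{cases}
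$$
For $h_0$ of braid type it equals $\lceil n/2\rceil$.
\end{thm}
\begin{pf}
By (\ref{DN}), $m$ is the number of pairs with $h_{r,-s}=h_0$ and $rs\le N$. A pair counted by $\nu(k)$ has
$rs=h_0-h_{r,s}\le h_0-k$. Hence $o_N(h_0)\le m$ by (\ref{max}), and there is nothing to prove for $m=0$.

Suppose that $m\geq1$ and that $h_0$ is not of braid type. If $t\notin\Q$ then $m=1$. If $t\in\Q$ then $h_0$ is of chain
type and Lemma \ref{lem-order}(i) applies. In both cases the weights $h_{r,s}$ of the $m$ pairs are totally ordered.
The least of them is a weight $k$ with $h_0-k\le N$ and $\nu(k)=m$, so $o_N(h_0)=m$.

If $h_0$ is of braid type, Lemma \ref{lem-order}(ii) and (\ref{max}) give
$$
o_N(h_0)=\lceil n/2\rceil,\qquad m=\#\{\,1\le i\le n\ |\ i\equiv1,2\ (\mathrm{mod}\ 4)\,\}.
$$
These numbers are equal unless $n\equiv2\pmod4$, when $m$ is larger by one.
\end{pf}

In particular, $D_N(\,\cdot\,,c)$ remains the least denominator for all $N$ if and only if $t\notin\Q$, or $\alpha=1$, or
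$\beta=1$. Indeed, in these cases there is no weight of braid type. If $\alpha,\beta\ge2$, we may take
$y=2\alpha\beta+1$ and $N=h_0-k_2$, so that $n=2$. Here are three examples.
\begin{itemize}
\item For $c=1$ we have $t=1$ and $\eta(y)=y^2/4$. The order at $y^2/4$ is the number of pairs with $r+s=y$ and
$rs\le N$. For $y\ge2$ it is eventually equal to $y-1$.
\item For $c=0$ we have $t=3/2$. The weight $h_0=5$ is of braid type, with $k_1,k_2,k_3=2,1,0$. It is a double root of
$D_4(\,\cdot\,,0)$, but the pole is simple for $N=3,4$ and double only for $N\ge5$.
\item For $c=26$ we have $t=-3/2$. The weight $h_0=1$ of the physical states of the bosonic string is of braid type, and the
numbers $h_0-k_i$ are the pentagonal numbers $1,2,5,7,12,\ldots$. The order is
$\lfloor(1+\sqrt{24N+1})/6\rfloor$, which is unbounded in $N$.
\end{itemize}

\subsection{Primary vectors in arbitrary modules}

The pole orders have a meaning which does not refer to any series. Call a vector {\em primary} if it is killed by all
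$L_k$ with $k>0$. We do not require it to be an eigenvector of $L_0$, so logarithmic modules are included. For fixed $c$ let
$$
E_N(h)=\prod_{h_0\in\C}(h-h_0)^{o_N(h_0)},
$$
with the exponents given by Theorem \ref{thm-order}.

\begin{thm}\label{thm-prim}
For $f\in\C[h]$ the following are equivalent.
\begin{enumerate}
\item[(i)] $E_N$ divides $f$.
\item[(ii)] Whenever $V$ is a module of central charge $c$ and $v\in V$ is killed by $U_n^+$ for all $n>N$, the vector
$f(L_0)v$ is the sum of a primary vector and an element of $\sum_{k>0}L_{-k}V$.
\end{enumerate}
\end{thm}
\begin{pf}
Every such vector $v$ is the image of the generator $1$ under a homomorphism from the module
$$
W=U\Big/\Bigl(U(C-c)+\sum_{n>N}UU_n^+\Bigr)=\bigoplus_{n\le N}U^-\otimes U_n^+\otimes\C[h].
$$
Hence (ii) is equivalent to its special case $V=W$, $v=1$.

If (i) holds, then $fP_{\le N}$ lies in $W$. It is primary, since by (\ref{lead}) the components $0,\dots,N$ of $L_kP$ involve
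only $P_{\le N}$. It differs from $f(L_0)1$ by an element of $\sum_{k>0} L_{-k}W$, which proves (ii).

Conversely, let $w\in W$ be primary and congruent to $f(L_0)1$ modulo $\sum_{k>0}L_{-k}W$. Grade $W$ by the level in
$U^-$ minus the level in $U^+$. The $L_k$ are homogeneous, so the part of $w$ of degree zero is also primary. This part has the
form $f+\sum_{n=1}^Nw_n$ with $w_n\in U^-_n\otimes U^+_n\otimes\C[h]$. Lemma \ref{lem-uniq}, applied over $\C(h)$ to its
difference from $fP$, gives $w_n=fP_n$ for $n\le N$. So $fA_N$ is polynomial, and (i) follows.
\end{pf}

\section{Concluding remarks}

Theorems \ref{thm-least} and \ref{thm-order} are the principal results. The first identifies the least polynomial
regularising the truncated extremal projector at every level, which is the problem raised in \cite{HS}. The second gives
the exact order of every pole at every complex central charge, and Theorem \ref{thm-smith} refines it to the full list of
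elementary divisors. By Theorem \ref{thm-prim}, these orders are optimal for any procedure that produces primary vectors in all
modules.

Substituting the formula of \cite{FQS1} into (\ref{coef}) expresses the projector through singular vectors for
generic central charge. We have not found an analogue of the product over roots of \cite{AST}, and we have not treated the
superconformal algebras.

\begin{thebibliography}{99}

\bibitem{AST} R. M. Asherova, Yu. F. Smirnov and V. N. Tolstoy, Projection operators for simple Lie groups,
Theor. Math. Phys. {\bf 8} (1971) 813--825.

\bibitem{Tol} V. N. Tolstoy, Extremal projectors for contragredient Lie (super)symmetries (short review),
Phys. Atom. Nucl. {\bf 74} (2011).

\bibitem{Zh} D. P. Zhelobenko, Extremal projectors and generalized Mickelsson algebras over reductive Lie algebras,
Math. USSR Izv. {\bf 33} (1989) 85--100.

\bibitem{KO} S. Khoroshkin and O. Ogievetsky, Mickelsson algebras and Zhelobenko operators,
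J. Algebra {\bf 319} (2008) 2113--2165.

\bibitem{Mol} A. I. Molev, Gelfand--Tsetlin bases for classical Lie algebras, in {\em Handbook of Algebra}, Vol. 4,
Elsevier, 2006.

\bibitem{Har} J. T. Hartwig, ABRR summation formulas for relative extremal projectors, arXiv:2608.30245.

\bibitem{FFcas} B. L. Feigin and D. B. Fuchs, Casimir operators in modules over the Virasoro algebra,
Dokl. Akad. Nauk SSSR {\bf 269} (1983).

\bibitem{FQS1} J.-F. Fortin, L. Quintavalle and W. Skiba, The Virasoro completeness relation and inverse Shapovalov form,
arXiv:2409.12224.

\bibitem{FQS2} J.-F. Fortin, L. Quintavalle and W. Skiba, Casimirs of the Virasoro algebra, arXiv:2409.18172.

\bibitem{HS} J. T. Hartwig and S. Shrivastava, Extremal projectors and the Virasoro algebra, arXiv:2611.23687.

\bibitem{FF90} B. L. Feigin and D. B. Fuchs, Representations of the Virasoro algebra, in {\em Representation of Lie Groups
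and Related Topics}, Gordon and Breach, 1990, 465--554.

\bibitem{Soe} W. Soergel, Character formulas for tilting modules over Kac--Moody algebras,
Represent. Theory {\bf 2} (1998) 432--448.

\bibitem{Kho} S. M. Khoroshkin, Extremal projector and dynamical twist, Theor. Math. Phys. {\bf 139} (2004) 582--597.

\bibitem{Mud} A. Mudrov, Contravariant forms and extremal projectors, J. Pure Appl. Algebra {\bf 226} (2022).

\bibitem{Kac} V. G. Kac, Contravariant form for infinite-dimensional Lie algebras and superalgebras,
Lecture Notes in Phys. {\bf 94} (1979) 441--445.

\bibitem{FF82} B. L. Feigin and D. B. Fuchs, Invariant skew-symmetric differential operators on the line and Verma modules
over the Virasoro algebra, Funct. Anal. Appl. {\bf 16} (1982) 114--126.

\bibitem{Ast} A. Astashkevich, On the structure of Verma modules over Virasoro and Neveu--Schwarz algebras,
Commun. Math. Phys. {\bf 186} (1997) 531--562.

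\bibitem{IK} K. Iohara and Y. Koga, {\em Representation Theory of the Virasoro Algebra}, Springer, 2011.

\bibitem{Jan} J. C. Jantzen, {\em Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. {\bf 750}, Springer, 1979.

\end{thebibliography}

\end{document}
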